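\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\weak}{\rightsquigarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nuc}{\nu^{\mathrm{circ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

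\title[Circular law for exchangeable entries]{Circular law for exchangeable entries: Lindeberg's condition and the other limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a standardized random matrix with exchangeable complex entries obeys the circular law if and only if its entries satisfy Lindeberg's condition. Adamczak, Chafa\"{\i} and Wolff had obtained the circular law for real entries with bounded moments of order $20+\delta$. We also determine the limit when Lindeberg's condition fails or the variance is infinite: the spectral measure converges in probability to a law which depends only on the limiting distribution of the norm of a row. No density, atom or sparsity structure is assumed, and perturbations of small rank are allowed. The proof raises a regularized determinant, scale by scale, by inserting entries at random places. Its main tool is a delocalization estimate for the approximate eigenvectors of a deterministic matrix, which comes from plurisubharmonicity.
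\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Given an $n\times n$ complex matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ and singular values $s_1(M)\ge\dots\ge s_n(M)$, write
\[
\nu_M=\frac1n\sum_{k=1}^n\delta_{\lambda_k}
\]
for its spectral measure. The circular law $\nuc$ is the uniform distribution on the unit disc. Mehta \cite{Mehta} found it as the limit of the mean spectral measure of complex Gaussian matrices. A long line of work, surveyed in \cite{BC}, led to the theorem of Tao and Vu \cite{TV}, by which it governs i.i.d.\ entries with any fixed centered law of unit variance.

Small singular values are harder to control when the law of the entries varies with $n$. Rudelson and Tikhomirov \cite{RT} proved the circular law for a fixed real variable multiplied by a Bernoulli variable of mean $p_n$, as soon as $np_n\to\infty$. Sah, Sahasrabudhe and Sawhney extended this to complex variables \cite{SSS1}, and proved the existence of a limit for Bernoulli entries of mean $d/n$ \cite{SSS2}. A preprint of Bai and Hu \cite{BH} states the circular law for independent entries under Lindeberg's condition. For heavy-tailed entries, Bordenave, Caputo and Chafa\"{\i} \cite{BCC} obtained non-circular limits under a bounded density assumption, which is also made in the recent work \cite{HL} on self-normalized rows. Other models now understood include sparse regular digraphs \cite{LLTTY,HH}, and general variance profiles under an anti-concentration assumption \cite{HS}.

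Adamczak, Chafa\"{\i} and Wolff \cite{ACW} introduced the non-Hermitian model in which the $n^2$ entries are exchangeable, after Chatterjee \cite{Cha} had treated the Hermitian one. They proved the circular law for a uniform shuffle of a standardized real array with entries of size $O(n^{1/(10+\delta)})$, and deduced it for exchangeable real entries with bounded moments of order $20+\delta$. They conjectured that $O(n^{1/(2+\delta)})$ suffices, which would give moments of order $4+\delta$, and they raised the question of perturbations of small rank. We know of no later improvement of their exponents.

Here we find the exact condition for the circular law in both of their models. It follows from a theorem which describes all the possible limits, and which treats dense, sparse and heavy-tailed entries together.

\subsection*{Main results}

For each $n$, let $(a_\omega)_{\omega\in[n]^2}$ be a deterministic complex array, where $[n]=\{1,\dots,n\}$. Let $\pi$ be a uniform permutation of $[n]^2$, and put
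\begin{equation}\label{eq:model}
A^{(n)}=(a_{\pi(i,j)})_{1\le i,j\le n}.
\end{equation}
We assume that, for some $\alpha\in(0,1]$ and $\kappa<\infty$,
\begin{itemize}
\item[(H1)] $\sum_\omega\min(|a_\omega|^2,|a_\omega|^\alpha)\le\kappa n$;
\item[(H2)] $\sum_\omega a_\omega\one_{\{|a_\omega|\le1\}}=o(n^{3/2})$;
\item[(H3)] $\psi_n(u):=\frac1n\sum_\omega(1-e^{-u|a_\omega|^2})$ has a limit $\psi(u)$ for every $u\ge0$.
\end{itemize}
Under (H1) the measures $\frac1n\sum_\omega\min(1,|a_\omega|^2)\delta_{|a_\omega|^2}$ are bounded and tight, so (H3) always holds along subsequences. It says that these measures converge weakly to a limit $\sigma^2\delta_0+\min(1,\xi)\Pi(d\xi)$, where $\Pi$ is a measure on $(0,\infty)$. Then
\[
\psi(u)=\sigma^2u+\int(1-e^{-u\xi})\,\Pi(d\xi),\qquad \int\min(\xi,\xi^{\alpha/2})\,\Pi(d\xi)<\infty .
\]
Thus $\psi$ is the Laplace exponent of the limiting squared norm of a row. We also allow deterministic matrices $F_n$ such that
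\begin{itemize}
\item[(F)] $\rank F_n=o(n)$ and $\sum_ks_k(F_n)^\alpha\le\kappa n$.
\end{itemize}
Both (H1) and (F) persist when $\alpha$ is decreased, up to a change of $\kappa$. Condition (F) covers matrices of rank $o(n)$ with $\|F_n\|_{\HS}^2=O(n)$, and matrices of bounded rank and polynomial norm.

To describe the limit, fix $z\in\C$ and $\eta>0$, and consider the following equation for the law of a random variable $g\in[0,1/\eta]$:
\begin{equation}\label{eq:rde}
g\overset{d}{=}\frac{G}{GH+|z|^2},\qquad G,H\text{ independent copies of }\ \eta+\sigma^2\E g+\sum_k\xi_kg_k .
\end{equation}
Here $(\xi_k)$ is a Poisson process of intensity $\Pi$, marked by independent copies $g_k$ of $g$. We shall see that for large $\eta$ the solution is unique, and that $\E g=\int\eta(s^2+\eta^2)^{-1}\nu_z(ds)$ for a unique probability measure $\nu_z$ on $\R_+$. Set, in the sense of distributions,
\[
\mu_\psi=\frac1{2\pi}\Delta U,\qquad U(z)=\int\log s\;\nu_z(ds).
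\]
The symbol $\weak$ denotes weak convergence in probability.

\begin{theorem}[Limiting spectral measure]\label{th:general}
Under (H1--H3) and (F), $\mu_\psi$ is a rotation invariant probability measure, and $\nu_{A^{(n)}+F_n}\weak\mu_\psi$.

The same holds for any random matrices $A^{(n)}$ with exchangeable entries, if these entries satisfy (H2) and (H3) in probability, and (H1) with a tight sequence of random constants in place of $\kappa$.
\end{theorem}

By the inequalities of Markov and Chebyshev, the second part applies to i.i.d.\ entries distributed as $\zeta_n$ whenever
\begin{equation}\label{eq:iid}
\begin{gathered}
n\E\min(|\zeta_n|^2,|\zeta_n|^\alpha)=O(1),\qquad \sqrt n\,\E\zeta_n\one_{\{|\zeta_n|\le1\}}\to0,\\
n\E(1-e^{-u|\zeta_n|^2})\to\psi(u)\quad(u\ge0).
\end{gathered}
\end{equation}
The next two theorems are the sharp forms of Theorems 1.2 and 1.3 of \cite{ACW}.

\begin{theorem}[Criterion for shuffled matrices]\label{th:shuffle}
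Let $X^{(n)}$ be a uniform shuffle of a complex array $(x_\omega)_{\omega\in[n]^2}$ with $\sum x_\omega=0$ and $\sum|x_\omega|^2=n^2$, and let $F_n$ satisfy (F). Then $\nu_{n^{-1/2}X^{(n)}+F_n}\weak\nuc$ if and only if
\begin{equation}\label{eq:lind}
\frac1{n^2}\sum_\omega|x_\omega|^2\one_{\{|x_\omega|>\varepsilon\sqrt n\}}\to0\qquad\text{for every }\varepsilon>0 .
\end{equation}
\end{theorem}

Now let $Y^{(n)}$ be any $n\times n$ matrix with exchangeable complex entries. Denote by $m_n$ and $\sigma_n^2$ the empirical mean and variance of its entries, assume that $\sigma_n>0$ almost surely, and put
\[
y^{(n)}_{ij}=\sigma_n^{-1}(Y^{(n)}_{ij}-m_n),\qquad B^{(n)}=n^{-1/2}(y^{(n)}_{ij})_{1\le i,j\le n}.
\]

\begin{theorem}[Criterion for exchangeable entries]\label{th:exch}
Let $F_n$ satisfy (F). Then $\nu_{B^{(n)}+F_n}\weak\nuc$ if and only if
\[
\E\,|y^{(n)}_{11}|^2\one_{\{|y^{(n)}_{11}|>\varepsilon\sqrt n\}}\to0\qquad\text{for every }\varepsilon>0 .
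\]
\end{theorem}

\subsection*{Discussion and open problems}

\subsubsection*{Assumptions}
Condition \eqref{eq:lind} holds when $\max|x_\omega|=o(\sqrt n)$, which proves the conjecture of \cite{ACW}. In Theorem \ref{th:exch} it is enough that $|y^{(n)}_{11}|^2$ be uniformly integrable, or that $\E|y^{(n)}_{11}|^{2+\delta}=o(n^{\delta/2})$ for some $\delta>0$.

\subsubsection*{Other models}
Let $D_n$ be the adjacency matrix of a uniform digraph with $n$ vertices and $p_nn^2$ edges, loops allowed. Its limiting spectrum was asked for in \cite{ACW}. If $v_n=np_n(1-p_n)\to\infty$, then Theorem \ref{th:shuffle}, with $F_n$ of rank one, gives the circular law for $v_n^{-1/2}D_n$. If $np_n\to d<\infty$, then Theorem \ref{th:general} applies to $D_n$ with $\psi(u)=d(1-e^{-u})$.

Through \eqref{eq:iid}, Theorem \ref{th:general} contains the convergence theorems of \cite{RT,SSS1,SSS2}. It also applies to $\zeta_n=\zeta/b_n$, where $\p(|\zeta|>x)$ is regularly varying of index $-\gamma\in(-2,0)$ and $n\p(|\zeta|>b_n)\to1$. In this case \eqref{eq:iid} holds by Karamata's theorem, with $\alpha<\gamma$ and $\psi(u)=\Gamma(1-\gamma/2)u^{\gamma/2}$. So the heavy-tailed limit of \cite{BCC} holds in probability without any density assumption.

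\subsubsection*{Mode of convergence}
Like \cite{ACW}, we prove convergence in probability. Our argument gives no summable probability bound, and almost sure convergence remains open. Nor does it give a polynomial bound on the smallest singular value.

\subsection*{Outline}
Section \ref{se:shifts} identifies the limit of $\frac1n\log\det((M-z)(M-z)^*+e^{-2T})$ for fixed $T$, where $M=A^{(n)}+F_n$. The difficulty is to reach $T=\infty$. Section \ref{se:deloc} shows that, for a deterministic matrix, a significant drop of this quantity between $T$ and $3T/2$ forces many diagonal resolvent entries to be exponentially large. In that situation a new entry in a random cell increases the determinant by a large factor. Since the determinant is bounded above, this cannot happen often. Section \ref{se:insert} uses this to reach $T=\infty$, at the price of deleting a bounded number of rows. These rows are restored in Section \ref{se:general}, and Section \ref{se:circ} derives the two criteria.

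Several ideas are borrowed. The reduction to singular values is Girko's Hermitization, see \cite{BC}. Regularization by a small random perturbation goes back to \'Sniady \cite{Sn}. Following products of singular values while randomness is added, and planting a few heavy rows at the end, are ideas of \cite{SSS1,SSS2}. Deleting a random number of rows is a form of the pinning device of \cite{Mon,CEGHR}. The differentiation in Section \ref{se:deloc} is the one behind Kiselman's minimum principle \cite{Kis}. Equation \eqref{eq:rde} extends the recursion of \cite{BCC}, and \cite{Jung} is a Hermitian counterpart of Section \ref{se:shifts}. Lemma \ref{le:tight} is inspired by the study of recursions on trees in \cite{BLS}.

\subsection*{Notations}
All statements remain valid, with the same proofs, when $n$ runs through a subsequence. We take $n$ large and often omit it. We fix a square $D=[-\rho,\rho]^2\subset\C$ and write $\av f$ for the average of $f(z)$ over $D$. Constants $C,c>0$ may depend on $\alpha,\kappa,\rho,\psi$. A scalar added to a matrix stands for a multiple of the identity. For a matrix $N$ with $n$ columns and at most $n$ rows, and for $\eta=e^{-T}$, put
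\begin{gather*}
\Phi_T(N)=\log\det(NN^*+\eta^2),\\
g_i(N)=\eta\,(NN^*+\eta^2)^{-1}_{ii},\qquad h_j(N)=\eta\,(N^*N+\eta^2)^{-1}_{jj}.
\end{gather*}
We allow $T=\infty$ in $\Phi_T$. The matrix $N$ without its row $i$ is denoted by $N^{(i)}$.

Call an $n\times n$ matrix $M$ \emph{tame} if $\sum_ks_k(M)^\alpha\le Cn$. This sum is subadditive in $M$, by Rotfel'd's inequality. Splitting into rows and using (H1) and (F), we see that a matrix filled with some of the $a_\omega$, each used at most once, and with zeros, remains tame after the addition of $F_n$. If $M$ is tame, $z\in D$, and $N$ consists of the rows of $M-z$ labeled by $J$, then by the Cauchy--Binet formula
\[
\log|\det(M_{JJ}-z)|^2\le\Phi_\infty(N)\le\Phi_T(N)\le\Phi_0(N)\le Cn\qquad(T\ge0).
\]
The function $\log^-|z-\lambda|$ is bounded in $L^2(D)$ uniformly in $\lambda$, so
\begin{equation}\label{eq:apriori}
\av{\Phi_T(N)^2}\le Cn^2\qquad(0\le T\le\infty).
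\end{equation}

\section{Singular values of shifts and the limiting equation}\label{se:shifts}

We need a slightly larger model. Let $\cJ\subset[n]^2$ with $\#\cJ\ge n^2-n$, and let $1\le k\le n/2$. Choose a uniform set $I$ of $k$ rows. Fill the other rows by sampling without replacement from $(a_\omega)_{\omega\in\cJ}$, and add the corresponding rows of $F_n-z$. The resulting $(n-k)\times n$ matrix is denoted by $N(\cJ,k)$. We also set $N([n]^2,0)=A^{(n)}+F_n-z$. Finally, let $A'$ be an $n\times n$ matrix whose entries are sampled independently and uniformly from $(a_\omega)_{\omega\in\cJ}$.

\begin{lemma}[Comparison with independent entries]\label{le:couple}
One can couple $N=N(\cJ,k)$ and $M'=A'+F_n-z$ so that, for all $\eta>0$,
\[
\E\Big[\sum_{i\notin I}|g_i(N)-g_i(M')|+\sum_j|h_j(N)-h_j(M')|\Big]\le C(k+n^{1-c})(\eta^{-1}+\eta^{-2}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:couple}]
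For a square matrix $M$, the numbers $g_i,h_j$ form the diagonal of the inverse of
\[
\cH(M)=\begin{pmatrix}\eta&M\\-M^*&\eta\end{pmatrix},
\]
and this inverse has norm at most $1/\eta$. By the resolvent identity, adding $E_1+E_2$ to $M$ changes the inverse in trace norm, hence its diagonal in $\ell^1$, by at most
\begin{equation}\label{eq:perturb}
C\eta^{-1}\rank E_1+C\eta^{-2}\sqrt n\,\|E_2\|_{\HS}.
\end{equation}

By (H1), all the $a_\omega$ lie in a disc of radius $n^C$. Let $\varepsilon=n^{-1/5}$. Partition this disc into $\{|a|\le1/n\}$ and $O(\varepsilon^{-2}\log n)$ other regions, each of diameter at most $\varepsilon$ times its distance to $0$. Draw $\#\cJ$ values with replacement, and match them bijectively with $(a_\omega)_{\omega\in\cJ}$, forming as many pairs inside regions as possible. Give a pair $(a,a')$ the cost $\min(1,|a-a'|^2)$.

The pairs inside regions cost at most $4+\varepsilon^\alpha\kappa n$ in total. Consider a region containing $m$ of the $a_\omega$, and let $w$ be the supremum of $\min(1,|a|^2)$ on it, so that $mw\le Cn$. On average at most $\sqrt m$ of its points are matched outside it, and we may charge $2w$ to each of them. Since $w\sqrt m\le C\sqrt n$, the expected total cost is at most
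\[
C\varepsilon^\alpha n+C\varepsilon^{-2}\sqrt n\log n\le Cn^{1-c}.
\]
List the pairs in uniformly random order and use them to fill the rows outside $I$ of both matrices. Complete $A'$ independently, and complete $N$ by zero rows. Apply \eqref{eq:perturb}, putting in $E_1$ the rows in $I$ and the differences of modulus greater than one.
\end{proof}

\begin{theorem}[Limit at fixed regularization]\label{th:limit}
Fix $z$ and $k$. Suppose that the sums in (H3), restricted to $\cJ=\cJ_n$, converge, and consider \eqref{eq:rde} with the parameters of their limit. Let $N=N(\cJ,k)$.
\begin{itemize}
\item[(i)] For every $\eta>0$, each limit point of the law of $g_i(N)$, or of $h_j(N)$, with a uniformly chosen index, solves \eqref{eq:rde}.
\item[(ii)] For large $\eta$ the solution of \eqref{eq:rde} is unique. The empirical measure of the singular values of $N$ converges weakly in probability to a measure $\nu_z$ as described in the introduction. For $0\le T<\infty$,
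\[
\tfrac1n\Phi_T(N)\to f_T(z):=\int\log(s^2+e^{-2T})\,\nu_z(ds)\quad\text{in }L^1(\p).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:limit}]
In this proof $\psi_n,\psi,\sigma,\Pi$ refer to the restricted sums. Conditions (H1) and (H2) survive the restriction.

(i) By Lemma \ref{le:couple} and \eqref{eq:perturb}, we may replace $N$ by $M=A'-z$. If $\chi$ is Lipschitz, \eqref{eq:perturb} shows that resampling a row changes $\frac1n\sum\chi(g_i)$ and $\frac1n\sum\chi(h_j)$ by $O(1/n)$. These averages therefore have variance $O(1/n)$, and by transposition they have the same law. Along a subsequence, both empirical measures thus converge in probability to the same deterministic law, that of a variable $g$. By \eqref{eq:perturb}, the same is true for the principal minor $M_0$ of size $n-1$.

Let $x$ and $y$ be the last row and column of $M$, without the diagonal entry. The Schur complement formula for $\cH(M)$ gives $g_n(M)=G_n/(G_nH_n+|z_n|^2)$, where
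\begin{gather*}
G_n=\eta+\eta\,y^*(M_0M_0^*+\eta^2)^{-1}y,\qquad H_n=\eta+\eta\,x(M_0^*M_0+\eta^2)^{-1}x^*,\\
z_n=M_{nn}-xM_0^*(M_0M_0^*+\eta^2)^{-1}y .
\end{gather*}
The three matrices in these forms have bounded norm and are independent of $(x,y)$. Truncating the coordinates of $x$ and $y$ at a level $K\ge1$ changes nothing, outside an event of probability $O(K^{-\alpha})$. After truncation the mean vectors have norm $o(1)$, by (H2), and the coordinates have variance $O_K(1/n)$. After centering, the bilinear form and the off-diagonal parts of the quadratic forms have second moment $O_K(1/n)$. Hence, in probability,
\begin{gather*}
z_n\to-z,\qquad G_n-\eta-\sum_i|y_i|^2g_i(M_0)\to0,\\
H_n-\eta-\sum_j|x_j|^2h_j(M_0)\to0 .
\end{gather*}
Given $M_0$, the two sums are independent. The conditional Laplace transform of the first is
\[
\prod_i\Big(1-\frac{n}{\#\cJ}\psi_n\big(ug_i(M_0)\big)\Big)\to\exp(-\E\psi(ug)),
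\]
because the monotone functions $\psi_n$ converge locally uniformly. The limit is the Laplace transform of $\sigma^2\E g+\sum\xi_kg_k$. The second sum behaves in the same way, which proves (i).

(ii) Any solution satisfies $\eta\le1/g\overset d=H+|z|^2/G$, so $\E|\log g|<\infty$. Let $d$ be the $L^1$ Wasserstein distance between the laws of $\log g$ and $\log g'$, for two solutions. Use the same Poisson points for both, with optimally coupled marks. Changing one term at a time, and using $g,g'\le1/\eta$, we get
\[
\E|\log(G/G')|\le\Big(\frac{\sigma^2}{\eta^2}+\int\frac{\xi}{\eta^2+\xi}\,\Pi(d\xi)\Big)d,
\]
and likewise for $H$. The function $\log(H+|z|^2/G)$ is $1$-Lipschitz in each of $\log G$ and $\log H$. Hence $d=0$ when $\eta$ is large.

For such $\eta$, it follows that $\frac1n\sum_l\eta/(s_l(N)^2+\eta^2)=\frac1n\sum_i g_i(N)\to\E g$ in probability. These transforms determine a measure on $\R_+$. Tameness gives tightness, and the uniform integrability of $\log(s^2+e^{-2T})$.
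\end{proof}

From now on, $f_T$ refers to the full array. As $T\to\infty$ it decreases to $f_\infty=2U$, which is integrable on $D$ by \eqref{eq:apriori}. The next two lemmas, one for $\Pi\ne0$ and one for $\Pi=0$, will start the induction on scales.

\begin{lemma}[Tightness of solutions]\label{le:tight}
Let $z\ne0$ and $\Pi\ne0$. Let $\eta_l\to0$, and let $\Pi_l\le\Pi$ be measures such that the mass of $\Pi-\Pi_l$ tends to $0$. Then any sequence of solutions of \eqref{eq:rde} with parameters $(\eta_l,\sigma,\Pi_l)$ is tight in $[0,\infty)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:tight}]
Otherwise, along a subsequence, the solutions converge in law on $[0,\infty]$ to a limit with mass $p>0$ at infinity. We omit the index $l$. If $\sigma>0$, or if $\Pi$ has infinite mass, then $H\to\infty$ in probability. This is impossible, since $G/(GH+|z|^2)\le1/H$. So $\sigma=0$, and $\Pi$ has mass $d\in(0,\infty)$.

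Call a number \emph{large} if it exceeds $K^2$, \emph{small} if it is below $K^{-2}$, and \emph{medium} if it lies in $[K^{-1/2},K^{1/2}]$. Let $K=K_l\to\infty$ so slowly that $\eta$ is small, that $g$ is large with probability $p+o(1)$, and that $g$ is of one of the three kinds with probability $1-o(1)$. Write $G=\eta+\sum\xi_kg_k$ and $H=\eta+\sum\xi'_kh_k$, and put
\[
g^{(k)}=\frac1{H-\xi'_kh_k+|z|^2/G},\qquad h^{(k)}=\frac1{G-\xi_kg_k+|z|^2/H}.
\]
Let $\chi(g,h)=\one_{\{g>K,\ h<1/K\}}$. Then
\begin{equation}\label{eq:mecke}
\E\sum_k\frac{\xi'_kh_kG}{GH+|z|^2}\chi(g^{(k)},h_k)=\E\sum_k\frac{\xi_kg_kH}{GH+|z|^2}\chi(g_k,h^{(k)}).
\end{equation}
Indeed, by Mecke's formula for Poisson processes and \eqref{eq:rde}, both sides equal $\int\E\big[\frac{\xi gh}{1+\xi gh}\chi(g,h)\big]\Pi_l(d\xi)$, where $h$ is an independent copy of $g$.

Both sums in \eqref{eq:mecke} lie between $0$ and $\Theta=GH/(GH+|z|^2)\le1$. So we may discard an event of probability $o(1)$, and assume that every mark is of one of the three kinds, and that the number of Poisson points, the points themselves and their inverses are all at most $\log K$. Consider the disjoint events
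\begin{align*}
E_1&=\{\text{all the $h_k$ are small, and some $g_k$ is large}\},\\
E_2&=\{\text{some $h_k$ is large, and at least two of the $g_k$ are large}\}.
\end{align*}
The left sum vanishes outside $E_1$, because $g^{(k)}>K$ requires $H-\xi'_kh_k<1/K$ and $G>K|z|^2$. On $E_1\cup E_2$, all the $h^{(k)}$ are below $1/K$, and the large marks account for a fraction $1-o(1)$ of $G$. So the right sum equals $(1-o(1))\Theta$ there. Thus \eqref{eq:mecke} gives $\E\,\Theta\one_{E_2}\to0$. But $\Theta\to1$ on $E_2$, and
\[
\p(E_2)\to(1-e^{-dp})\big(1-(1+dp)e^{-dp}\big)>0.\qedhere
\]
\end{proof}

Suppose next that $\Pi=0$ and $\sigma>0$. Let $\tau=\tau_n$ be the $n$-th largest of the $|a_\omega|$, and let $\cS$ be the set of indices left after discarding $n$ largest values. For each $\delta>0$, only $o(n)$ values exceed $\delta$ in modulus. Hence $\tau\to0$, and uniformly over $\cJ$ with $\#\cJ\ge n^2-n$,
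\begin{equation}\label{eq:bulk}
\sum_{\omega\in\cS\cap\cJ}|a_\omega|^2=(\sigma^2+o(1))n,\qquad\sum_{\omega\in\cS\cap\cJ}a_\omega=o(n^{3/2}).
\end{equation}
In particular $\tau\ge cn^{-1/2}$.

\begin{lemma}[Moderately small singular values]\label{le:wegner}
If $\Pi=0$ and $\sigma>0$, then $N=N(\cJ,1)$ satisfies
\[
\E\,\eta\sum_ig_i(N)\le Cn(\eta+\tau^c)\qquad(0<\eta\le1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:wegner}]
Let $M=A'+F_n-z$, with rows $x_i$, and let $Z=\eta\sum g_i(M)$. Put $Q_i=\eta^2(M^{(i)*}M^{(i)}+\eta^2)^{-1}$ and $d_i=|x_iQ_i^{1/2}|$. Then $0\le Q_i\le1$, $Z\le\tr Q_i$, and $\eta g_i(M)=\eta^2/(\eta^2+d_i^2)$.

Condition on the rows other than $i$, and on the positions and values of the entries of row $i$ which were drawn from outside $\cS$. The number $m$ of these entries has mean at most $2$. Write $\E'$ and $\Var'$ for the conditional mean and variance. By \eqref{eq:bulk}, $\E'd_i^2\ge c(\tr Q_i-m)/n$. Moreover $d_i$ is a convex $1$-Lipschitz function of independent variables bounded by $\tau$, so $\Var'd_i\le4\tau^2$ by the Efron--Stein inequality. Since $(\E'd_i)^2\le2d_i^2+2(d_i-\E'd_i)^2$, it follows that
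\[
\E'd_i^2\cdot\E'\frac{\eta^2}{\eta^2+d_i^2}\le2\eta^2+12\tau^2 .
\]
Therefore $\E[Z\eta g_i(M)]\le Cn(\eta^2+\tau^2)+2$. Summing over $i$ gives $\E Z^2\le Cn^2(\eta^2+\tau^2)$.

By Lemma \ref{le:couple} and $n^{-1}\le C\tau^2$, the expectation in the statement is at most $Cn(\eta+\tau+\tau^{2c}/\eta)$, with $c\le1$. This proves the claim for $\eta\ge\tau^c$. The remaining case follows because $\eta\sum g_i$ increases with $\eta$.
\end{proof}

\section{Delocalization for most shifts}\label{se:deloc}

This section is deterministic. Let $M$ be tame, let $J\subset[n]$, and let $Y(z)$ consist of the columns of $M-z$ labeled by $J$. Put $W=Y^*Y$. For $T\ge1$ and $y\in\R^J$, define
\[
\Lambda(z,y)=\log\det\big(W(z)+\diag(e^{-T(2+y_j)})_{j\in J}\big).
\]
The next theorem says that weakening the regularization on a small set of coordinates has little effect, even if the set depends on $z$.

\begin{theorem}[Small sets of coordinates]\label{th:deloc}
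For every $b\ge1$ there is a function $\cE\ge0$ with $\av\cE\le Cb^{-1/4}$ such that
\[
\Lambda(z,0)-\Lambda(z,\one_S)\le b\,\#S+n\cE(z)\qquad\text{for all }z\in D,\ S\subset J .
\]
The constant $C$ does not depend on $n$, $T$ or $b$, and $\cE$ is continuous in $(M,z)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:deloc}]
Expanding the determinant in principal minors of $W$ shows that $\Lambda$ is convex and nonincreasing in $y$. Hence $\Psi(z,y)=\Lambda(z,y)+b|y|^2$ has a unique minimizer $y(z)$, which is smooth by the implicit function theorem. Put
\[
V(z)=\Psi(z,y(z)),\qquad n\cE(z)=\Lambda(z,0)-V(z).
\]
The stated inequality is just $V(z)\le\Psi(z,\one_S)$. It remains to bound $\av\cE$.

We first show that the minimizer varies little with $z$. If $y_j=w_j+\bar w_j$, then by the Cauchy--Binet formula $e^\Lambda$ is a sum of squared moduli of holomorphic functions of $(z,w)$. So $\Lambda$ is plurisubharmonic in $(z,w)$, that is,
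\[
\mathcal L_\Lambda(\zeta):=\Lambda_{z\bar z}+\sum_j(\Lambda_{zy_j}\bar\zeta_j+\Lambda_{y_j\bar z}\zeta_j)+\sum_{j,k}\Lambda_{y_jy_k}\zeta_j\bar\zeta_k\ge0\qquad(\zeta\in\C^J).
\]
Take $\zeta=\partial_zy(z)$, so that $\bar\zeta=\partial_{\bar z}y(z)$. From $\Psi_{y_j}(z,y(z))=0$ we obtain
\[
V_{z\bar z}=\Psi_{z\bar z}+\sum_j\Psi_{zy_j}\bar\zeta_j,\qquad\Psi_{y_j\bar z}+\sum_k\Psi_{y_jy_k}\bar\zeta_k=0 .
\]
Therefore $V_{z\bar z}=\mathcal L_\Psi(\zeta)\ge2b|\zeta|^2$, which means that $\Delta V\ge2b\sum_j|\nabla y_j|^2$.

Put $\Gamma=\log\det(W+1)-\log\det W$. We have $\log\det W\le V\le\log\det(W+1)$ and $b|y(z)|^2\le\Gamma$. By \eqref{eq:apriori}, applied to $M^*$ and the square $2D$, the integrals of $|V|$ and $\Gamma$ over $2D$ are at most $Cn$. Testing $\Delta V$ against a nonnegative smooth function supported in $2D$ and equal to one on $D$, we get
\begin{equation}\label{eq:energy}
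\sum_j\av{y_j^2+|\nabla y_j|^2}\le Cn/b .
\end{equation}

Let $\varepsilon=b^{-1/4}$. For a horizontal segment $\ell$ crossing $D$, let $S_\ell$ be the set of $j$ with $\sup_\ell|y_j|>\varepsilon$. Since $\sup_\ell y_j^2\le C\int_\ell(y_j^2+|\nabla y_j|^2)$, inequality \eqref{eq:energy} shows that the average of $\#S_\ell$ over $\ell$ is at most $Cn/(b\varepsilon^2)=Cn\varepsilon^2$.

Fix $\ell$, and write $S=S_\ell$, $m=\#S$ and $\theta=e^{-T(2+\varepsilon)}\le1$. For $z\in\ell$,
\begin{align*}
V(z)&\ge\log\det(W+\theta\diag\one_{J\setminus S})\\
&=\Lambda(z,\varepsilon\one)+\log\det\big(W(W+\theta)^{-1}\big)_{SS}\\
&\ge\Lambda(z,0)-\tfrac\varepsilon2\Gamma(z)+\log\det\big(W(W+1)^{-1}\big)_{SS}.
\end{align*}
The last line uses the convexity of $u\mapsto\Lambda(z,u\one)$ on $[-2,\varepsilon]$. Now $W(W+1)^{-1}=Y^*(1+YY^*)^{-1}Y$. If $Y_S$ denotes the columns labeled by $S$, interlacing gives
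\[
\det\big(W(W+1)^{-1}\big)_{SS}\ge\frac{\det(Y_S^*Y_S)}{\prod_{k\le m}(1+s_k(Y)^2)}\ge\frac{|\det(M_{SS}-z)|^2}{\prod_{k\le m}(1+s_k(Y)^2)}.
\]
By tameness and Jensen's inequality, the logarithm of the denominator is at most $Cm\log(1+Cn/m)\le C\sqrt{mn}$. The set $S$ does not change along $\ell$, and $\int_\ell\log|z-\lambda|\ge-C$ for every $\lambda\in\C$. So the logarithm of the numerator has integral at least $-Cm$ on $\ell$. Altogether,
\[
n\int_\ell\cE\le\varepsilon\int_\ell\Gamma+C\sqrt{n\,\#S_\ell}.
\]
Averaging over $\ell$ gives $\av\cE\le C\varepsilon$.
\end{proof}

\begin{corollary}[Large resolvent entries]\label{co:spread}
Let $N$ consist of a fixed set of rows of $M-z$, and let $T\ge1$. At $\eta=e^{-3T/2}$, let $np(z)$ be the number of $i$ with $g_i(N)\ge e^{T/4}$, and $np'(z)$ the number of $j$ with $h_j(N)\ge e^{T/4}$. Then
\[
\tfrac1n\av{\Phi_T(N)-\Phi_{3T/2}(N)}\le C\av{pp'}^{1/10}+e^{-T/4}.
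\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{co:spread}]
In Theorem \ref{th:deloc}, take $S=\{j:(W+e^{-3T})^{-1}_{jj}\ge e^{7T/4}\}$. By the concavity of $\log\det$,
\[
\Lambda(z,\one_S)-\Lambda(z,\one)\le e^{-2T}\sum_{j\notin S}(W+e^{-3T})^{-1}_{jj}\le ne^{-T/4}.
\]
So $\Lambda(z,0)-\Lambda(z,\one)\le b\,\#S+n\cE+ne^{-T/4}$. We apply this twice. First take $W=NN^*$, which corresponds to $M^*$ and $\bar z$. The left side is then $\Phi_T(N)-\Phi_{3T/2}(N)$, and $\#S=np$. Next take $W=(M-z)^*(M-z)$. By interlacing, the left side is at least $\Phi_T(N)-\Phi_{3T/2}(N)$, and $\#S\le np'$ because $W\ge N^*N$.

Since $\min(p,p')\le\sqrt{pp'}$, the quantity to be bounded is at most
\[
b\av{pp'}^{1/2}+Cb^{-1/4}+e^{-T/4}.
\]
Take $b=\av{pp'}^{-2/5}$, or let $b\to\infty$ if $\av{pp'}=0$.
\end{proof}

Given $\varepsilon,p>0$, call a unit vector $v\in\C^n$ \emph{spread} if, for every $u\in\C$, at least $pn$ of its coordinates satisfy $|v_j-u|\ge e^{-\varepsilon n/2}$.

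\begin{corollary}[Approximate eigenvectors]\label{co:vectors}
For every $\varepsilon>0$ there is $p>0$ such that the following holds for large $n$ and all tame $M$. For all $z\in D$ outside a set of relative measure at most $\varepsilon$, every unit vector $v$ with $|(M-z)v|\le e^{-\varepsilon n}$ is spread.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{co:vectors}]
For $m\in[n]$, define $P_m$ by $(P_mv)_m=v_m$ and $(P_mv)_j=v_j-v_m$ for $j\ne m$. Then $\|P_m^{\pm1}\|\le2\sqrt n$. The matrix $M_m=P_mMP_m^{-1}$ differs from $M$ by a matrix of rank at most two and norm $O(n^{1+1/\alpha})$. It is therefore tame with exponent $\alpha/2$.

Let $\cE_m$ be given by Theorem \ref{th:deloc} for $M_m$, with $J=[n]$ and $T=\varepsilon n/4$. Choose $b=b(\varepsilon)\ge\max(1,\varepsilon)$ so large that $\frac1n\sum_m\cE_m(z)\le\varepsilon/32$ outside a set of relative measure $\varepsilon$. Put $p=\varepsilon/(8b)$. For $z$ outside this set, at least half of the $m$ satisfy $\cE_m(z)\le\varepsilon/16$.

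Suppose that $|(M-z)v|\le e^{-\varepsilon n}$, and that $|v_j-u|<e^{-\varepsilon n/2}$ outside a set $S_0$ of size less than $pn$. Choose $m\notin S_0$ with $\cE_m(z)\le\varepsilon/16$. Restrict $P_mv$ to $S=S_0\cup\{m\}$ and normalize it. This gives a unit vector $w$, supported on $S$, with
\[
|(M_m-z)w|^2\le n^Ce^{-\varepsilon n}\le e^{-3T}.
\]
The matrix in $\Lambda(z,\one_S)$ is dominated by the one in $\Lambda(z,0)$, and the ratio of their quadratic forms at $w$ is at most $2e^{-T}$. So the ratio of their determinants is at most $2e^{-T}$. Theorem \ref{th:deloc} now gives $\varepsilon n/4-\log2\le b(pn+1)+\varepsilon n/16$, which is false for large $n$.
\end{proof}

\section{Insertion of entries and the volume of almost all the rows}\label{se:insert}

In this section $\psi\ne0$. Define
\[
\phi_T(\cJ,k)=\frac1n\E\av{\Phi_T(N(\cJ,k))},\qquad\bar\phi_T(\cJ,r)=\frac1r\sum_{k=1}^r\phi_T(\cJ,k).
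\]
These numbers are bounded by $C$ in absolute value, by \eqref{eq:apriori}.

We first choose two disjoint sets $\cA,\cB\subset[n]^2$ of size $\lceil\beta n\rceil$, with $\beta\in(0,1/5]$ fixed, such that
\begin{equation}\label{eq:gap}
|a_\omega-a_{\omega'}|\ge t\ge cn^{-1/2}\qquad(\omega\in\cA,\ \omega'\in\cB).
\end{equation}
If $\Pi\ne0$, there are constants $t,K>0$ such that at least $cn$ values have modulus in $[2t,K]$. We take $\cA$ among these, and $\cB$ among the values of modulus at most $t$.

If $\Pi=0$, we take $t=\tau/5$. For some $\zeta\in\{\pm1,\pm\mathrm i\}$, a quarter of the $n$ largest values satisfy $\Re(\zeta a_\omega)\ge\tau/\sqrt2$, and we take $\cA$ among these. At least $n$ indices of $\cS$ satisfy $\Re(\zeta a_\omega)\le\tau/2$. Indeed, otherwise $|\sum_{\cS}a_\omega|\ge n^2\tau/3\ge cn^{3/2}$, contrary to \eqref{eq:bulk}. We take $\cB$ among these.

\begin{theorem}[Volume after deleting a few rows]\label{th:volume}
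For fixed integers $L\ge2$ and $m$, uniformly over the sets $\cR\subset\cA\cup\cB$ of size at most $m$,
\[
\bar\phi_\infty([n]^2\setminus\cR,L^2)\ge\av{f_\infty}-CL^{-1/10}\log L-o(1).
\]
The constant $C$ does not depend on $L$ or $m$.
\end{theorem}

We move between the models $N(\cJ,k)$ by two operations.
\begin{itemize}
\item \emph{Deletion.} Removing a uniform row of $N(\cJ,k)$ gives $N(\cJ,k+1)$.
\item \emph{Insertion.} Let $\omega\notin\cJ$. With probability $n(n-k)/(\#\cJ+1)\in[1/2,1]$, replace the sampled value in a uniform cell of $N(\cJ,k)$ by $a_\omega$. Otherwise do nothing. This gives $N(\cJ\cup\{\omega\},k)$.
\end{itemize}
We have $\Phi_T(N^{(i)})-\Phi_T(N)=\log(NN^*+\eta^2)^{-1}_{ii}\le2T$. By Hadamard's inequality, the sum of these differences over $i$ is at least $-\Phi_T(N)\ge-Cn$. Thus
\begin{equation}\label{eq:delete}
|\phi_T(\cJ,k+1)-\phi_T(\cJ,k)|\le CT/n\qquad(T\ge1).
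\end{equation}
The effect of an insertion is described by the next lemma.

\begin{lemma}[Changing one entry]\label{le:entry}
Let $N'$ be obtained by adding $s\in\C$ to the entry $(i,j)$ of $N$. Write $g_i=g_i(N)$, $h_j=h_j(N)$ and $h_j^{(i)}=h_j(N^{(i)})\ge h_j$. Then
\[
\log^+(|s|^2g_ih_j)-\log\frac{h_j^{(i)}}{h_j}\le\Phi_T(N')-\Phi_T(N)\le\log\big(2+2|s|^2g_ih_j^{(i)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:entry}]
We may assume that $s\ne0$. Let $x$ be row $i$ of $N$, let $e_j$ be the $j$-th coordinate row vector, and let $B=\eta(N^{(i)*}N^{(i)}+\eta^2)^{-1}$. Put $u=(\sqrt\eta,xB^{1/2})$ and $v=(0,se_jB^{1/2})$. The Schur complement and Sherman--Morrison formulas give
\begin{gather*}
e^{\Phi_T(N')-\Phi_T(N)}=|u+v|^2/|u|^2,\\
|u|^2=1/g_i,\qquad|v|^2=|s|^2h_j^{(i)},\qquad|u\wedge v|^2=|s|^2h_j/g_i,
\end{gather*}
where $|u\wedge v|^2$ is the Gram determinant of $u$ and $v$. The upper bound follows at once. Since $|u\wedge v|\le|u+v|\min(|u|,|v|)$, the ratio $|u+v|^2/|u|^2$ is at least $|s|^2g_ih_j$, and also at least $h_j/h_j^{(i)}$. This gives the lower bound.
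\end{proof}

The loss $\log(h_j^{(i)}/h_j)$ does not depend on $s$, and it telescopes under deletion. This is why we average over $k$.

\begin{lemma}[From one scale to the next]\label{le:scale}
Let $T\ge1$ satisfy $e^{-T/4}\le t^2/4$, and let $1\le r\le n/3$. Let $\cJ'$ be obtained from $\cJ$ by adding $w\ge1$ elements of $\cA$ and $w$ elements of $\cB$. Then
\[
\bar\phi_{3T/2}(\cJ',r)\ge\bar\phi_T(\cJ,r)-C\Big[\Big(\frac n{wT}+\frac1r\Big)^{1/10}+\frac{wT}{rn}+e^{-T/4}\Big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:scale}]
Fix an index set and a level $T'\in\{T,3T/2\}$. Let $\gamma_k$ be the expectation of $\frac1n\sum_j\av{\log h_j}$ in the model with $k$ deleted rows, at $\eta=e^{-T'}$. Then $\gamma_k\le T'$, and $\gamma_k\ge-T'-C$ by Hadamard's inequality. For a uniform cell, the mean loss in Lemma \ref{le:entry} is $\gamma_{k+1}-\gamma_k\ge0$. Its average over $k\le r$ is therefore at most $CT/r$.

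Add the elements in pairs, one from $\cA$ and one from $\cB$, to get sets $\cJ=\cJ_0\subset\dots\subset\cJ_w=\cJ'$. By the above,
\begin{equation}\label{eq:monotone}
\bar\phi_{T'}(\cJ_{l+1},r)-\bar\phi_{T'}(\cJ_l,r)\ge-\frac{CT}{rn}.
\end{equation}
At $T'=3T/2$ we keep the gain as well. Insert the two elements of the pair in random order. Whatever the chosen cell contains, \eqref{eq:gap} shows that the first insertion changes it by at least $t/2$ with probability at least $1/4$. If moreover $g_i,h_j\ge e^{T/4}$, then $\log^+(|s|^2g_ih_j)\ge T/4$. Let $P_l$ be the average over $k\le r$ of $\E\av{pp'}$ for $N(\cJ_l,k)$, in the notation of Corollary \ref{co:spread}. We have shown that
\[
\bar\phi_{3T/2}(\cJ_{l+1},r)-\bar\phi_{3T/2}(\cJ_l,r)\ge\frac Tn\Big(\frac{P_l}{16}-\frac Cr\Big).
\]
The left sides sum to at most $C$. So $P_l\le C(n/(wT)+1/r)$ for some $l<w$. For this $l$, Corollary \ref{co:spread} and Jensen's inequality give
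\[
\bar\phi_{3T/2}(\cJ_l,r)\ge\bar\phi_T(\cJ_l,r)-CP_l^{1/10}-e^{-T/4}.
\]
To finish, use \eqref{eq:monotone} at level $T$ before step $l$, and at level $3T/2$ from step $l$ on.
\end{proof}

To start at level $T$, we must set aside a large multiple of $n/T$ entries. Each of them could a priori contribute an amount of order $T$ to $\Phi_T$, so we have to check that little is lost. Given $L$, let $\mathfrak J_T$ be the family of sets $\cJ$ whose complement is contained in $\cA\cup\cB$ and has at most $13Ln/T$ elements.

\begin{lemma}[The first scale]\label{le:start}
For every $L\ge2$ there is a sequence $T_0=T_0(n)=O(\log n)$ such that, for large $n$, we have $T_0\ge13L/\beta$, $e^{-T_0/4}\le t^2/4$, and
\[
\min_{\cJ\in\mathfrak J_{T_0}}\phi_{T_0}(\cJ,1)\ge\av{f_\infty}-1/L .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:start}]
Suppose first that $\Pi=0$. Take $T_0=4\log(4/t^2)$, which tends to infinity. The sets in $\mathfrak J_{T_0}$ omit $o(n)$ indices, and this does not affect $\psi$. So for fixed $T$, Theorem \ref{th:limit} gives $\phi_T(\cJ,1)\to\av{f_T}\ge\av{f_\infty}$, uniformly over $\mathfrak J_{T_0}$. Since $\partial_T\Phi_T=-2\eta\sum g_i$, Lemma \ref{le:wegner} gives
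\[
\phi_T(\cJ,1)-\phi_{T_0}(\cJ,1)\le C(e^{-T}+T_0\tau^c)=Ce^{-T}+o(1).
\]
It suffices to take $T$ large.

Suppose now that $\Pi\ne0$. We show that any sufficiently large constant $T_0$ will do. For fixed $T\ge13L/\beta$, $\eta=e^{-T}$ and uniform indices $i,j$, put
\[
q_T(z)=\limsup_n\max_{\cJ\in\mathfrak J_T}\big[\E\log^+g_i(N(\cJ,1))+\E\log^+h_j(N(\cJ,2))\big]\le2T .
\]
Along a subsequence, any sequence of sets in $\mathfrak J_T$ has limiting parameters $(\sigma,\Pi')$, where $\Pi'\le\Pi$ and $\Pi-\Pi'$ has mass at most $13L/T$. The parameter $\sigma$ is unchanged, because $n$ values of modulus at most $\delta$ contribute at most $\delta^2$ to $\frac1n\sum|a_\omega|^2$. By Theorem \ref{th:limit}(i), $q_T(z)$ is at most twice the supremum of $\E\log^+g$ over the solutions of \eqref{eq:rde} with such parameters. As $\log^+g\le T$, Lemma \ref{le:tight} shows that $q_T(z)/T\to0$ as $T\to\infty$, for every $z\ne0$. By dominated convergence, $\av{q_T}=o(T)$.

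Starting from $\cJ\in\mathfrak J_T$, insert the missing values one at a time. They are bounded by $K$, so each change $s$ satisfies $\E\log(2+2|s|^2)\le C$. The upper bound in Lemma \ref{le:entry} and Fatou's lemma give
\[
\limsup_n\max_{\cJ\in\mathfrak J_T}\big[\phi_T([n]^2,1)-\phi_T(\cJ,1)\big]\le\frac{13L}T\big(C+\av{q_T}\big).
\]
The right side tends to $0$ as $T\to\infty$. On the other hand $\phi_T([n]^2,1)\to\av{f_T}\ge\av{f_\infty}$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:volume}]
Take $T_0$ from Lemma \ref{le:start}. Put $T_j=(3/2)^jT_0$, and let $j_*$ be the first index with $T_{j_*}\ge Ln$. For $j<j_*$ set
\begin{gather*}
L_j=\max\Big\{L,\ \min\big(L(3/2)^{j/2},(n/T_j)^{1/4}\big)\Big\},\\
w_j=\lceil L_jn/T_j\rceil,\qquad r_j=\lceil L_j^2\rceil .
\end{gather*}
We have $\sum_j(2/3)^{j/2}<5.5$ and $j_*=O(\log n)$. Hence $\sum w_j\le6Ln/T_0$ for large $n$. So there are sets $\cJ_0\subset\dots\subset\cJ_{j_*}=[n]^2\setminus\cR$ in $\mathfrak J_{T_0}$ such that step $j$ adds $w_j$ elements of each of $\cA$ and $\cB$. Since $r_0=L^2$, Lemma \ref{le:start} and \eqref{eq:delete} give
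\[
\bar\phi_{T_0}(\cJ_0,r_0)\ge\av{f_\infty}-1/L-o(1).
\]

Apply Lemma \ref{le:scale} with $(T_j,w_j,r_j)$, for $j=0,\dots,j_*-1$. Since $L_j\le w_jT_j/n\le2L_j$, step $j$ costs at most $C(L_j^{-1/10}+e^{-T_j/4})$. As $T_0\ge L$, the exponential terms sum to at most $C/L$. Only $O(\log L)$ indices have $T_j\ge nL^{-4}$, and $L_j=L$ for these. For the other indices,
\[
L_j^{-1/10}\le L^{-1/10}(2/3)^{j/20}+(T_j/n)^{1/40}.
\]
Summing the geometric series, we find a total cost of at most $CL^{-1/10}\log L$.

Between two steps we must replace $r_j$ by $r_{j+1}$. This is needed only when $T_j<nL^{-4}$, and then $r_j,r_{j+1}\le2(n/T_j)^{1/2}$. By \eqref{eq:delete} the replacement costs at most $C(T_j/n)^{1/2}$. These costs sum to at most $CL^{-2}$. The last value of $r_j$ is $L^2$.

It remains to pass from $T=T_{j_*}\ge Ln$ to infinity. Let
\[
\Gamma=\Phi_0(N)-\Phi_\infty(N)=\sum_l\log(1+s_l(N)^{-2}).
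\]
The difference $\Phi_T(N)-\Phi_\infty(N)$ is at most $\Gamma$, and also at most $e^{-2T}\sum_l s_l(N)^{-2}\le e^{\Gamma-2T}$. Hence it is at most $1+\Gamma^2/T$. By \eqref{eq:apriori}, this last step costs at most $1/n+C/L$.
\end{proof}

\section{Proof of Theorem \ref{th:general} (limiting spectral measure)}\label{se:general}

Let $M=A^{(n)}+F_n$, with $A^{(n)}$ as in \eqref{eq:model}. We use Kleitman's form of the Littlewood--Offord inequality \cite{Kl}: given $m$ complex numbers of modulus at least $s$, the sum over a uniformly random subset falls in a given set of diameter less than $s$ with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$.

\begin{lemma}[Restoring the deleted rows]\label{le:rows}
If $\psi\ne0$, then
\[
\liminf_n\tfrac1n\E\av{\log|\det(M-z)|^2}\ge\av{f_\infty}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:rows}]
Fix $L\ge2$, $r=L^2$ and $\varepsilon>0$. Take $p$ from Corollary \ref{co:vectors}, and let $R$ be a large fixed integer.

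We define a new law $\Q$ for the shuffle. Choose $k$ uniformly in $[r]$, and distinct rows $i_1,\dots,i_k$ uniformly. Put $R_1=(r-k+1)R$ and $R_2=\dots=R_k=R$. For each $l\le k$, choose a list of $R_l$ elements of $\cA$ and a list of $R_l$ elements of $\cB$, uniformly subject to all these elements being distinct. Then take a uniform shuffle, conditioned on the two $l$-th lists lying in row $i_l$ for every $l$.

Given $k$, all these conditioning events have the same probability. So the density of the resulting shuffle with respect to $\p$ is $Z/\E Z$, where
\[
Z=\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{l=1}^k(n_{i_l})_{R_l}(n'_{i_l})_{R_l}.
\]
Here $n_i$ and $n_i'$ count the elements of $\cA$ and $\cB$ in row $i$, and $(x)_m$ is the falling factorial. Under $\p$, the counts in any fixed number of rows converge, with all joint moments, to independent Poisson variables of mean $\beta$, as one sees from their factorial moments. Hence $\E Z\sim n^k\beta^{2Rr}$ and $\E Z^2\sim(\E Z)^2$. The total variation distance between $\p$ and $\Q$ therefore tends to $0$. By \eqref{eq:apriori}, we may compute the expectation in the lemma under $\Q$.

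Let $\cR$ be the set of the $2Rr$ listed elements. It is independent of $(k,i_1,\dots,i_k)$. Let $N_l$ be $M-z$ without the rows $i_{l+1},\dots,i_k$. Given $\cR$ and $k$, the matrix $N_0$ has the law of $N([n]^2\setminus\cR,k)$. Let $x_l$ be row $i_l$ of $M-z$, and let $d_l$ be its distance to the span of the rows of $N_{l-1}$. For almost every $z$,
\begin{equation}\label{eq:base}
\log|\det(M-z)|^2=\Phi_\infty(N_0)+\sum_{l=1}^k\log d_l^2 .
\end{equation}
Note that $|x_lv|\le d_l$ for every unit vector $v\in\ker N_{l-1}$.

Suppose that $d_l\le e^{-\varepsilon n}$. Take a unit vector $v$ annihilated by all the rows of $M-z$ other than $x_l$. Then $v\in\ker N_{l-1}$ and $|(M-z)v|\le e^{-\varepsilon n}$. So either $z$ is exceptional for $M$ in the sense of Corollary \ref{co:vectors}, or $\ker N_{l-1}$ contains a spread vector.

To treat the second case, fix $z$ and condition on everything except the order of the values within row $i_l$. This order is uniform. If $\ker N_{l-1}$ contains a spread vector, fix one, say $v$. Form $R$ disjoint pairs $(\omega,\omega')\in\cA\times\cB$ from the lists of this row. Call a pair \emph{useful} if its columns $j,j'$ satisfy $|v_j-v_{j'}|\ge e^{-\varepsilon n/2}$. Revealing the columns one at a time, we see that the number of useful pairs dominates a binomial variable with parameters $R$ and $p/2$.

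The law of the row is preserved if we swap the two members of each pair independently with probability $1/2$. Swapping a useful pair changes $x_lv$ by a number of modulus at least $te^{-\varepsilon n/2}>2e^{-\varepsilon n}$. By Kleitman's inequality, the conditional probability that $|x_lv|\le e^{-\varepsilon n}$ is at most $C/\sqrt{pR}$. The same bound then holds for the event $d_l\le e^{-\varepsilon n}$.

Choose $R$ so that $Cr/\sqrt{pR}\le\varepsilon$, and let $z$ be uniform in $D$. With probability at least $1-2\varepsilon$, the sum in \eqref{eq:base} is at least $-2r\varepsilon n$. By \eqref{eq:apriori}, this sum has second moment at most $Cn^2$. Its expectation is therefore at least $-(2r\varepsilon+C\sqrt\varepsilon)n$. By Theorem \ref{th:volume}, the lower limit in the lemma is at least
\[
\av{f_\infty}-CL^{-1/10}\log L-2r\varepsilon-C\sqrt\varepsilon .
\]
Let $\varepsilon\to0$, and then $L\to\infty$.
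\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:general}]
If $\psi=0$, then $\nu_z=\delta_{|z|}$ and $\mu_\psi=\delta_0$. By Weyl's inequality and Theorem \ref{th:limit},
\[
\int\log(1+|\lambda|^2)\,\nu_M(d\lambda)\le\tfrac1n\Phi_0(M)\to0
\]
in probability, which is the claim.

Let $\psi\ne0$, and put $u_n(z)=\frac1n\log|\det(M-z)|^2$. Since $u_n\le\frac1n\Phi_T(M-z)$, Theorem \ref{th:limit} gives
\[
\limsup_n\E\av{(u_n-f_\infty)_+}\le\av{f_T-f_\infty},
\]
and the right side tends to $0$ as $T\to\infty$. Together with Lemma \ref{le:rows}, this gives $\E\av{|u_n-2U|}\to0$. The square $D$ was arbitrary. So for every smooth compactly supported $\chi$,
\[
\int\chi\,d\nu_M=\frac1{4\pi}\int u_n\Delta\chi\to\frac1{2\pi}\int U\Delta\chi
\]
in probability. Weyl's inequality and tameness give $\int|\lambda|^\alpha\nu_M(d\lambda)\le C$. Hence $\mu_\psi$ is a probability measure and $\nu_M\weak\mu_\psi$. It is rotation invariant because \eqref{eq:rde} involves only $|z|$.

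Finally, let the entries of $A^{(n)}$ be exchangeable. Given their multiset, $A^{(n)}$ is a uniform shuffle. Let $\delta_n$ be the conditional expectation of the bounded-Lipschitz distance between $\nu_{A^{(n)}+F_n}$ and $\mu_\psi$. Suppose that $\p(\delta_n>\varepsilon)>\varepsilon$ along a subsequence. Choose a constant $\kappa$ for which (H1) fails with probability less than $\varepsilon/2$. A diagonal argument then produces deterministic multisets with $\delta_n>\varepsilon$ which satisfy (H1), (H2), and (H3) for rational $u$, hence for all $u$. This contradicts the first part.
\end{proof}

\section{Proofs of Theorems \ref{th:shuffle} and \ref{th:exch} (criteria for the circular law)}\label{se:circ}

\begin{proof}[Proof of Theorem \ref{th:shuffle}]
Put $a_\omega=x_\omega/\sqrt n$. Then (H1) holds. So does (H2), since the sum there is at most $\sum|a_\omega|^2=n$ in modulus. Condition \eqref{eq:lind} is equivalent to
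\[
\ell_n:=\frac1n\sum_\omega|a_\omega|^2\min(1,|a_\omega|^2)\to0 .
\]
For each $u>0$, the difference $u-\psi_n(u)$ lies between two positive constant multiples of $\ell_n$. So \eqref{eq:lind} is equivalent to (H3) with $\psi(u)=u$. Complex Gaussian entries of variance $1/n$ satisfy \eqref{eq:iid} with this $\psi$, and the mean spectral measure of that model tends to $\nuc$ \cite{Mehta}. Thus $\mu_\psi=\nuc$, and Theorem \ref{th:general} gives sufficiency.

If \eqref{eq:lind} fails, pass to a subsequence along which (H3) holds with $\psi$ different from the identity. It is enough to show that $\mu_\psi\ne\nuc$. Let $A'$ have independent entries drawn uniformly from the $a_\omega$. They are centered, have variance $1/n$, and satisfy \eqref{eq:iid}. So $\nu_{A'}\weak\mu_\psi$.

The squared norm $\varrho_n$ of a row of $A'$ has mean one. It converges in law to a variable $\varrho$ with Laplace transform $e^{-\psi}$. Then $\E\varrho\le1$, and $\varrho$ is not almost surely equal to one, so $\E\sqrt\varrho<1$. By uniform integrability, $\E\sqrt{\varrho_n}\le\gamma$ for some $\gamma\in(0,1)$ and all large $n$. The squared distance from a row to a fixed subspace of dimension $l$ has mean $1-l/n$. The distance itself therefore has mean at most $\min(\gamma,\sqrt{1-l/n})$.

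Order the eigenvalues of $A'$ by decreasing modulus, and let $k=\lceil(1-\varepsilon)n\rceil$. By Weyl's inequality and the Cauchy--Binet formula, $|\lambda_1\cdots\lambda_k|$ is at most the sum of the volumes spanned by all the sets of $k$ rows. Hence
\[
\E|\lambda_1\cdots\lambda_k|\le\binom nk\prod_{l=0}^{k-1}\min\big(\gamma,\sqrt{1-l/n}\big).
\]
If $\mu_\psi=\nuc$, then $\frac1n\log|\lambda_1\cdots\lambda_k|\to\int_0^{1-\varepsilon}\log\sqrt{1-x}\,dx$ in probability. Markov's inequality would then give
\[
\int_0^{1-\varepsilon}\log^+\frac{\sqrt{1-x}}{\gamma}\,dx\le-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon),
\]
which is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exch}]
Given the multiset of its entries, $\sqrt nB^{(n)}$ is a shuffled matrix as in Theorem \ref{th:shuffle}. Let $\ell_n\in[0,1]$ be as in the previous proof. Let $\delta_n$ be the conditional expectation of the bounded-Lipschitz distance between $\nu_{B^{(n)}+F_n}$ and $\nuc$. Both are functions of the multiset.

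By Theorem \ref{th:shuffle}, for any deterministic multisets along any subsequence of dimensions, $\ell_n\to0$ if and only if $\delta_n\to0$. So for each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for large $n$, if one of these two quantities is at most $\varepsilon'$, then the other is at most $\varepsilon$. Consequently $\E\delta_n\to0$ if and only if $\E\ell_n\to0$. The first condition is the circular law in probability. By exchangeability,
\[
\E\ell_n=\E\,|y^{(n)}_{11}|^2\min\big(1,|y^{(n)}_{11}|^2/n\big),
\]
so the second is the condition of the theorem.
\end{proof}

\end{document}
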